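\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A}\nc{\BC}{\mathbb C}\nc{\BG}{\mathbb G}\nc{\BP}{\mathbb P}
\nc{\CB}{\mathcal B}\nc{\CF}{{\mathcal F}}\nc{\CI}{\mathcal I}
\nc{\CO}{\mathcal O}\nc{\CW}{\mathcal W}
\nc{\fa}{{\mathfrak a}}\nc{\fb}{\mathfrak b}\nc{\fc}{{\mathfrak c}}
\nc{\fd}{\mathfrak d}\nc{\fg}{\mathfrak g}\nc{\fh}{{\mathfrak h}}
\nc{\fl}{\mathfrak l}\nc{\frr}{{\mathfrak r}}\nc{\ft}{{\mathfrak t}}
\nc{\fu}{\mathfrak u}\nc{\fB}{\mathfrak B}
\nc{\sr}{\mathsf r}\nc{\sfs}{\mathsf s}
\nc{\tB}{\widetilde{\CB}}\nc{\tOm}{\widetilde\Omega}
\nc{\Cx}{{C^\dagger}}
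\nc{\dZ}{{}^\dagger\!\mathring Z}\nc{\oY}{\mathring Y}
\nc{\Fl}{\mathcal F\ell}\nc{\bFl}{\mathbf{Fl}}\nc{\Iw}{\mathbf{Iw}}
\nc{\pr}{\on{pr}}\nc{\Ad}{\on{Ad}}\nc{\Lie}{\on{Lie}}

\begin{document}

\title[Trigonometric zastava and Richardson varieties]
{Trigonometric zastava and affine Richardson varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg, Kuznetsov and Rybnikov obtained a symplectic structure on the open
trigonometric zastava from a moduli problem on a nodal curve, and matched it
with the standard Poisson structure of an open Richardson variety in the affine
flag variety. We give a short proof of their theorem. Both bivectors are the
trigonometric $r$-matrix evaluated along a rational curve in the flag variety,
and the isomorphism of varieties is a partial fraction decomposition.
\end{abstract}

\maketitle

\section{Introduction}

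\subsection{Trigonometric zastava}\label{SS:zas}
Fix a simply connected almost simple complex group $G$ with opposite Borel
subgroups $B=TU$ and $B_-=TU_-$. Put $\CB=G/B_-$, and let $C=\BP^1$ have
coordinate $z$. Let $\alpha=\sum_{i\in I}a_i\alpha_i$ be a nonnegative integral
combination of simple coroots. The open trigonometric zastava $\dZ^\alpha$
parametrizes the maps $\varphi\colon C\to\CB$ of degree $\alpha$ such that
$\varphi(\infty)=B_-$ and $\varphi(0)$ lies in the big cell $U\cdot B_-$. It is
a smooth connected variety~\cite{fm}, with rational \'etale coordinates
$w_{i,r},y_{i,r}$, where $i\in I$ and $1\le r\le a_i$~\cite{fkmm}.

Finkelberg, Kuznetsov and Rybnikov~\cite{fkr} consider a moduli space
$\oY^\alpha$ of $B$-structures on the nodal curve $\Cx=C/(0\sim\infty)$, with a
projection $\varpi\colon\oY^\alpha\to\dZ^\alpha$. Degenerating a construction
of Feigin and Odesskii~\cite{fo}, they define a bivector field on $\oY^\alpha$
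as a differential $d_2$ of a spectral sequence. The first half of their main
result says that $d_2$ descends to a symplectic structure on $\dZ^\alpha$, with
\begin{equation}\label{E:wy}
\begin{gathered}
\{w_{i,r},w_{j,s}\}=0,\qquad
\{w_{i,r},y_{j,s}\}=\check d_i\delta_{ij}\delta_{rs}w_{i,r}y_{j,s},\\
\{y_{i,r},y_{j,s}\}=(1-\delta_{ij})(\check\alpha_i,\check\alpha_j)
\frac{w_{i,r}+w_{j,s}}{2(w_{i,r}-w_{j,s})}\,y_{i,r}y_{j,s}.
\end{gathered}
\end{equation}
Here the $\check\alpha_i$ are the simple roots, and
$\check d_i=(\check\alpha_i,\check\alpha_i)/2$ equals $1$ for the short ones.

Two dominant coweights with $\lambda-\mu=\alpha$ determine an open Richardson
variety $\Fl^\lambda_\mu$ in the affine flag variety. The second half
\cite[Proposition~4.3, Theorem~4.13]{fkr} says that $\Fl^\lambda_\mu$, with its
standard Poisson structure, is mapped symplectomorphically onto $\dZ^\alpha$ by
the morphism of Braverman and Finkelberg~\cite{bf}. We prove both halves, for
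all $G,\lambda,\mu$; see Theorem~\ref{T:main}.

\subsection{One formula for two brackets}
Let $\Omega\in\fg\otimes\fg$ be the Casimir tensor of $\fg=\Lie G$, and choose
root vectors with $(e_\beta,e_{-\beta})=1$. The trigonometric $r$-matrix is
\begin{equation}\label{E:r}
\sr(z,u)=k(z,u)\,\Omega+\frac12\sum_{\beta>0}
(e_{-\beta}\otimes e_\beta-e_\beta\otimes e_{-\beta}),\qquad
k(z,u)=\frac{z+u}{2(z-u)}.
\end{equation}
We show that on either side, for local functions $f_1,f_2$ on $\CB$,
\begin{equation}\label{E:key}
\{f_1(\varphi(z)),f_2(\varphi(u))\}=
\bigl(\sr(z,u)(f_1\otimes f_2)\bigr)(\varphi(z),\varphi(u)).
\end{equation}
For the Richardson variety this is close to the definition. On the nodal curve,
to compute $d_2$ means to write down a rational function with one prescribed
simple pole and a prescribed gluing at the node. The answer differs
from~\eqref{E:r} by multiples of $e_\beta\wedge e_{-\beta}$, and these vanish
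in the quotient by $U$.

\subsection{Relation to earlier work}
In~\cite{fkr} a chain of auxiliary bicomplexes reduces $d_2$ to the rational
differential computed in~\cite{fkmm}. The bracket on $\Fl^\lambda_\mu$ is
computed separately with generalized minors, following~\cite{kwwy}, and the two
answers are compared in coordinates. The isomorphism of varieties rests
on~\cite[Theorem~2.8]{bf} and on the semiinfinite orbits of~\cite{mv}. Our
proof of the symplectomorphism needs none of these steps. An elliptic
counterpart of~\eqref{E:wy} is proved in~\cite{fmp}.

Our tools have precedents. The rational $d_2$ is expressed by a kernel on
$C\times C$ in~\cite[Lemma~2]{fkmm}. Szeg\H o kernels compute Feigin--Odesskii
brackets on projective spaces in~\cite{hp}, and produce $r$-matrices from
singular cubics in~\cite{bg}. The kernel in Proposition~\ref{P:d2} is
essentially a dynamical $r$-matrix from the list of~\cite{ev}. Bivectors given
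by an $r$-matrix acting with coisotropic stabilizers are studied
in~\cite{lbm,lm}. Slices are described by Gauss decompositions of loops
in~\cite{bfn,ft}, and for $G=SL(2)$, $\mu=0$ the loop of
Proposition~\ref{P:iso} appears in Dobrovolska's appendix to~\cite{fkr}.
Lemma~\ref{L:Y} and the passage to coordinates in Proposition~\ref{P:coord}
follow~\cite{fkr,fkmm}; we include their proofs.

\subsection{Conventions}
We label degrees so that the involution $\lambda\mapsto\lambda^*=-w_0\lambda$
of~\cite{bf,fkr} does not appear. This amounts to relabelling the Dynkin
diagram, and does not affect~\eqref{E:wy}. The overall signs of $d_2$ and of
the Poisson--Lie bracket are fixed so as to agree with~\eqref{E:wy}. In the
$r$-matrix printed in~\cite[4.10]{fkr}, $e_\beta$ and $e_{-\beta}$ are
interchanged; \eqref{E:r} is the version for which $\Iw_-$ is a Poisson
subgroup, as required there.

\subsection{Contents}
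Section~\ref{S:spaces} describes $\dZ^\alpha$ and $\oY^\alpha$ by maps to
$G/U_-$. Section~\ref{S:sympl} proves~\eqref{E:key} for $d_2$, and derives
nondegeneracy and~\eqref{E:wy}. Section~\ref{S:flags} treats the Richardson
varieties and completes the proof.

\section{Trigonometric zastava}\label{S:spaces}

\subsection{The base affine space}\label{SS:base}
Put $\tB=G/U_-$. A second copy $H$ of $T$ acts on it by $x\mapsto xh^{-1}$. We
give $\fd=\fg\oplus\fh$ the form $(\,,)\oplus-(\,,)$, whose Casimir tensor is
$\tOm=\Omega-\Omega_\fh$. We write $\fd=\frr\oplus\fa$, where $\frr$ is the sum
of the root spaces and $\fa=\ft\oplus\fh$. Subscripts $\frr,\fa,\ft,\beta$
denote components. The stabilizer of $x=gU_-$ in $\fd$ is
\[
\fl_x=\{(\Ad_g\xi,\xi_\ft):\xi\in\fb_-\}.
\]
It is Lagrangian and depends only on the image of $x$ in $\CB$. Thus
$T_x\tB=\fd/\fl_x$ and $T^*_x\tB=\fl_x$.

Let $V_i\subset\BC[\tB]$ be the $i$-th fundamental representation. Its highest
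vector $q_i$ is given by $q_i(ntU_-)=\check\omega_i(t)^{-1}$ for $n\in U$,
$t\in T$. The open orbit $B\subset\tB$ is the locus where no $q_i$ vanishes,
and $U\times H$ acts on it simply transitively. A map $C\to\CB$ has degree
$\alpha$ if the divisors $q_i=0$ have degrees $a_i$ on it.

\subsection{The space $M$}\label{SS:M}
Let $M$ be the variety of maps $\psi\colon\BA^1\to\tB$ such that
$\psi(z)z^\alpha$ extends to $\infty$ and both points
\[
\psi_0=\psi(0),\qquad\psi_\infty=(\psi z^\alpha)(\infty)
\]
lie in the open orbit. We always denote the induced map $C\to\CB$ by
$\varphi$. Since $H$-bundles on $C$ are classified by their degree, $\psi$ is
the same as a degree $\alpha$ map $\varphi$ with $\varphi(0),\varphi(\infty)$
in the big cell, together with a lift $\psi_\infty$ of $\varphi(\infty)$. Hence
\[
\dZ^\alpha=\{\psi\in M:\psi_\infty=1\},\qquad M=U\times H\times\dZ^\alpha.
\]
Let $\rho\colon M\to\dZ^\alpha$ be the projection. We have
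$T_\psi M=H^0(C,\fd/\fl_\varphi)$ and
$T_\varphi\dZ^\alpha=H^0(C,\varphi^*T\CB(-\infty))$.

\subsection{The moduli space $\oY^\alpha$}
Let $\pi\colon C\to\Cx$ be the normalization and $\fc$ the node.
By~\cite[Definition~2.4]{fkr}, a point of $\oY^\alpha$ consists of
\begin{itemize}
\item a $T$-bundle $\CF$ of degree $0$ on $\Cx$ which is regular, meaning that
the line bundles associated with the roots are nontrivial;
\item a $B$-structure $\phi$ of degree $\alpha$ in the induced $G$-bundle,
transversal at $\fc$ to the one induced from $\CF$;
\item trivializations at $\fc$ of $\CF$ and of the $H$-bundle $\phi_H$ induced
from $\phi$.
\end{itemize}
Pull these data back to $C$, and read the trivializations at $\infty$. Then
$\pi^*\CF$ is trivialized, and $\phi$ becomes a point $\psi\in M$. The descent
of $(\CF,\phi_H)$ to $\Cx$ is recorded by a gluing element $\tau\in T\times H$.
So
\begin{equation}\label{E:Y}
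\oY^\alpha=\{(\tau,\psi)\in(T^{\on{reg}}\times H)\times M:
\psi_0=\tau\psi_\infty\},\qquad\varpi(\tau,\psi)=\rho(\psi).
\end{equation}
We write $t$ for the $T$-component of $\tau$.

\begin{Lem}\label{L:Y}
We have $\oY^\alpha\cong T^{\on{reg}}\times H\times\dZ^\alpha$, with $\varpi$
the last projection.
\end{Lem}

\begin{proof}
Write $\psi=(n,h)\psi'$ with $\psi'\in\dZ^\alpha$, and $\varphi'(0)=n'B_-$ with
$n'\in U$. The equation in~\eqref{E:Y} says that $n^{-1}tnt^{-1}=n'$, and
determines the $H$-component of $\tau$. Solve for $n$ along the lower central
series of $U$. Each step is a linear equation with the invertible operator
$\Ad_t-1$, so there is a unique solution, and it is regular in $(t,n')$.
\end{proof}

\section{The symplectic structure}\label{S:sympl}

\subsection{Bivector fields on $M$}\label{SS:P}
Given numbers $\kappa_\beta=-\kappa_{-\beta}$ indexed by the roots, put
\[
\sr_\kappa(z,u)=k(z,u)\,\tOm+\sum_\beta\kappa_\beta\,e_\beta\otimes e_{-\beta}.
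\]
This function on $C\times C$ has only a simple pole along the diagonal. Its
image in $(\fd/\fl_\varphi)\boxtimes(\fd/\fl_\varphi)$ has no pole, because
$\fl_x$ is Lagrangian. The image is therefore an element of
$T_\psi M\otimes T_\psi M$. It is skew, so we obtain a bivector field
$P_\kappa$ on $M$.

For $u\in\BG_m$ and $\xi\in\fl_{\varphi(u)}$, let $\epsilon_{u,\xi}$ be the
covector $v\mapsto(\xi,v(u))$. These covectors span $T^*_\psi M$. Contraction
with the second leg of $P_\kappa$ sends $\epsilon_{u,\xi}$ to
$X_{u,\xi}\bmod\fl_\varphi$, where
\begin{equation}\label{E:X}
X_{u,\xi}(z)=k(z,u)\,\xi+\sum_\beta\kappa_\beta\,\xi_\beta.
\end{equation}
Note that $k(z,u)=\frac12+\frac u{z-u}$ equals $-\frac12$ at $z=0$ and
$\frac12$ at $z=\infty$. We call $\kappa$ \emph{standard} if
$\kappa_\beta=-\frac12$ for all $\beta>0$; then $\sr_\kappa=\sr-k\,\Omega_\fh$.

\begin{Lem}\label{L:red}
All the $P_\kappa$ project under $\rho$ to the same bivector field $\fB$ on
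$\dZ^\alpha$. Its bracket is given by~\eqref{E:key}.
\end{Lem}

\begin{proof}
The field $P_0$ is $U\times H$-invariant, so it descends. Every term of
$P_\kappa-P_0$ has a leg in $\Lie U$, which $d\rho$ kills. To find $\fB$, take
$\kappa$ standard. Since $\sr(\infty,u)\in\fb_-\otimes\fg$, the first leg of
$P_\kappa$ is tangent to the subvariety
$\{\varphi(\infty)=B_-\}=H\times\dZ^\alpha$. By skew symmetry so is the second.
On this subvariety $\rho$ is just $\psi\mapsto\varphi$. Hence $\fB_\varphi$ is
the image of $\sr(z,u)$ in $\varphi^*T\CB\boxtimes\varphi^*T\CB$, which is
what~\eqref{E:key} says.
\end{proof}

\begin{Lem}\label{L:nondeg}
The bivector $\fB$ is nondegenerate at every point of $\dZ^\alpha$.
\end{Lem}

\begin{proof}
Let $\fb_\varphi\supset\fu_\varphi$ be the bundles of Borel subalgebras and of
their nilradicals defined by $\varphi$. Any covector at $\varphi$ is a finite
sum $\epsilon=\sum_m\epsilon_{u_m,\xi_m}$ with distinct $u_m\in\BG_m$ and
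$\xi_m\in\fu_{\varphi(u_m)}$. Put $X=\sum_mX_{u_m,\xi_m}\in\fg(z)$, with
$\kappa$ standard. By~\eqref{E:X},
\[
X(\infty)\in\fb_-,\qquad X(0)\in\fb,\qquad X(0)_\ft=-X(\infty)_\ft.
\]
Suppose that $\fB$ kills $\epsilon$, so that $X$ is a rational section of
$\fb_\varphi$. Its residues lie in $\fu_\varphi$, so its image in the trivial
bundle $\fb_\varphi/\fu_\varphi=\ft\otimes\CO_C$ is the constant
$X(\infty)_\ft$. If $\varphi(0)=nB_-$ with $n\in U$, then
$\Ad_n^{-1}X(0)$ lies in $\fb\cap\fb_-=\ft$, and it equals both this constant
and $X(0)_\ft$. So the constant is zero, $X(0)=0$, and $X$ is a rational
section of $\fu_\varphi=\varphi^*T^*\CB$.

A tangent vector $v$ vanishes at $\infty$. Hence the form $(X,v)\,dz/z$ has
poles only at the $u_m$. The sum of its residues is $\epsilon(v)$, so
$\epsilon=0$.
\end{proof}

\subsection{The differential $d_2$}\label{SS:d2}
We recall the definition from~\cite[3.8]{fkr}. Inside $\pi_*\CO_C$ consider the
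subsheaves
\[
\CO=\{f(0)=f(\infty)\},\qquad\theta=\{f(0)=-f(\infty)\},\qquad
\CI=\CO\cap\theta.
\]
The form $dz/z$ identifies $\CO$ with $\omega_\Cx$ and $\CI$ with
$\pi_*\omega_C$. Fix $y=(\tau,\psi)\in\oY^\alpha$. The $\fd$-valued functions
with $X(0)=\Ad_tX(\infty)$ form a bundle
$\fd^\CF=\frr^\CF\oplus(\fa\otimes\CO)$ on $\Cx$, and $\fl_\varphi$ descends to
a subbundle $\fl^\phi$. (In~\cite{fkr}, $\fl^\phi$ and $\fd^\CF/\fl^\phi$ are
called $\fb^\phi$ and $(\fg/\fu)^\phi$.) Consider the bicomplex
\[
\begin{CD}
 @. \fl^\phi @>>> \fa\otimes\pi_*\CO_C\\
@. @VVV @|\\
\fa\otimes\CI @>>> \fd^\CF\oplus(\fa\otimes\theta) @>>> \fa\otimes\pi_*\CO_C\\
@| @VVV @.\\
\fa\otimes\CI @>>> \fd^\CF/\fl^\phi @.
\end{CD}
\]
The middle row has differentials $\nu\mapsto(\nu,\nu)$ and
$(X,b)\mapsto X_\fa-b$. The middle column consists of the inclusion into
$\fd^\CF$ and the projection from it. Call the rows $L,E,K$ from top to bottom,
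with the middle column in degree $0$.

The row $K$ is the deformation complex of $y$ and $L$ is its Serre dual, so
$T_y\oY^\alpha=H^0(K)$ and $T^*_y\oY^\alpha=H^1(L)$. The row $E$ is
quasiisomorphic to $\frr^\CF$. This is a sum of nontrivial line bundles of
degree $0$, so $H^\bullet(E)=0$. The differential
\[
d_2\colon T^*_y\oY^\alpha=H^1(L)\longrightarrow H^0(K)=T_y\oY^\alpha
\]
maps a cocycle of $L$ to $E$, writes it there as the coboundary of a cochain,
and maps that cochain to $K$.

\subsection{Cocycles}\label{SS:coc}
We resolve each sheaf by its rational sections and its principal parts. An
$n$-cochain of a row is then a pair $(s,\sigma)$, where $s$ is a rational
section of the $n$-th term and $\sigma$ is a finite collection of principal
parts of the $(n-1)$-st term. Its coboundary is
$D(s,\sigma)=(ds,[s]-d\sigma)$, where $[s]$ denotes the principal parts of $s$.
Serre duality pairs a $1$-cocycle $(a,\sigma)$ of $L$ with a $0$-cocycle
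$(v,\nu)$ of $K$ by
\begin{equation}\label{E:serre}
\sum_{x\in C}\on{Res}_x\bigl((\sigma,v-\nu)+(a,\nu)\bigr)\frac{dz}z,
\end{equation}
where $\sigma$ and $\nu$ stand for representatives at $\pi(x)$.

For $\eta\in\fa$, let $\nu_\eta$ be the principal part of $\fa\otimes\CI$ at
$\fc$ given by a function with values $\eta$ at $0$ and $0$ at $\infty$. The
derivative of the equation $\psi_0=\tau\psi_\infty$ along $(\dot\tau,v)$ says
that $v-\nu_\eta$ is a section of $\fd^\CF/\fl^\phi$ at $\fc$, where
$\eta=\dot\tau\tau^{-1}$. Thus tangent vectors to~\eqref{E:Y} are the same as
cocycles of the form $(v,\nu_\eta)$. Every class in $H^0(K)$ has exactly one
such representative, because $\CO_C(-\infty)$ has no cohomology. This spells
out the Kodaira--Spencer isomorphism $T_y\oY^\alpha=H^0(K)$. In particular, the
differential of the projection $\oY^\alpha\to M$ is $(v,\nu_\eta)\mapsto v$.

\begin{Prop}\label{P:d2}
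At the point $y$, the projection $\oY^\alpha\to M$ takes $d_2$ to $P_\kappa$
with
\[
\kappa_\beta=\frac{1+\beta(t)}{2(1-\beta(t))}.
\]
Consequently $d_2$ descends under $\varpi$ to $\fB$.
\end{Prop}

\begin{proof}
Fix $u$ and $\xi$, and let $X=X_{u,\xi}$. Its only pole on $C$ is at $u$, and
the polar part $\sigma=u\xi/(z-u)$ is a principal part of $\fl^\phi$. Our
$\kappa$ solves $\kappa_\beta-\frac12=\beta(t)(\kappa_\beta+\frac12)$, so
\[
X_\frr(0)=\Ad_tX_\frr(\infty),\qquad b:=X_\fa(0)=-X_\fa(\infty).
\]
Put $a=X_\fa-b$. Then $(a,\sigma)$ is a cocycle of $L$. Since $a(0)=0$ and
$\nu_\eta(\infty)=0$, its pairing~\eqref{E:serre} with $(v,\nu_\eta)$ is
$(\xi,v(u))$. So $(a,\sigma)$ is the pullback of $\epsilon_{u,\xi}$.

At the points $(0,\infty)$ the function $X_\fa-\nu_{2b}$ has values $(-b,-b)$,
and $b-\nu_{2b}$ has values $(-b,b)$. Hence at $\fc$ the function $X-\nu_{2b}$
is a section of $\fd^\CF$, and $b-\nu_{2b}$ is a section of $\fa\otimes\theta$.
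In the row $E$ this means that
\[
D\bigl((X,b),\nu_{2b}\bigr)=\bigl(a,(\sigma,0)\bigr).
\]
Therefore $d_2(a,\sigma)=(X\bmod\fl^\phi,\nu_{2b})$. Its projection to
$T_\psi M$ is $X\bmod\fl_\varphi$, the image of $\epsilon_{u,\xi}$ under
$P_\kappa$. The last claim follows from Lemmas~\ref{L:Y} and~\ref{L:red}.
\end{proof}

\subsection{Coordinates}
The rest of this section is not needed for the symplectomorphism. Let $E_i,F_i$
be Chevalley generators, so that $(E_i,F_i)=\check d_i^{-1}$, and put
$p_i=F_iq_i$. For $\psi\in M$ set
\[
Q_i(z)=q_i(\psi(z))=\ell_i\prod_{r=1}^{a_i}(z-w_{i,r}),\qquad
R_i(z)=p_i(\psi(z)),
\]
and $\tilde y_{i,r}=R_i(w_{i,r})$, $y_{i,r}=\tilde y_{i,r}/\ell_i$. We work on
the locus where all the $w_{i,r}$ are distinct. The group $U$ fixes $q_i$ and
changes $p_i$ by multiples of $q_i$, while $H$ acts on $V_i$ by a scalar. So
$w_{i,r},y_{i,r}$ are pulled back from $\dZ^\alpha$, where they are the
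coordinates of Section~\ref{SS:zas}.

\begin{Prop}\label{P:coord}
The brackets of $w_{i,r},y_{i,r}$ under $\fB$ are given by~\eqref{E:wy}.
\end{Prop}

\begin{proof}
By Lemma~\ref{L:red} we may use $P_0$. On $V_i\otimes V_j$ the tensor $\tOm$
acts as $\Omega-(\check\omega_i,\check\omega_j)$. Hence
\begin{gather*}
\tOm(q_i\otimes q_j)=0,\qquad
\tOm(q_i\otimes p_j)=\delta_{ij}\check d_i(p_i\otimes q_i-q_i\otimes p_i),\\
\tOm(p_i\otimes p_j)\in(1-\delta_{ij})(\check\alpha_i,\check\alpha_j)\,
p_i\otimes p_j+q_i\otimes V_j+V_i\otimes q_j.
\end{gather*}
By the first formula all the $\ell_i$ and $w_{i,r}$ commute. The second gives
\[
\frac{\{Q_i(z),\tilde y_{j,s}\}}{Q_i(z)}=-\delta_{ij}\check d_i
\Bigl(\frac12+\frac{w_{j,s}}{z-w_{j,s}}\Bigr)\tilde y_{j,s}.
\]
Comparing residues and constant terms, we get
\[
\{w_{i,r},\tilde y_{j,s}\}=\delta_{ij}\delta_{rs}\check d_iw_{i,r}\tilde y_{j,s},
\qquad
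\{\ell_i,\tilde y_{j,s}\}=-\tfrac12\delta_{ij}\check d_i\ell_i\tilde y_{j,s}.
\]
So for $(i,r)\ne(j,s)$ the bracket $\{\tilde y_{i,r},\tilde y_{j,s}\}$ is the
value of $\{R_i(z),R_j(u)\}$ at $(w_{i,r},w_{j,s})$. By the third formula this
value is
\[
(1-\delta_{ij})(\check\alpha_i,\check\alpha_j)\,k(w_{i,r},w_{j,s})\,
\tilde y_{i,r}\tilde y_{j,s}.
\]
On passing from $\tilde y$ to $y$, the contributions of $\ell_i$ and $\ell_j$
cancel each other.
\end{proof}

\begin{Rem}
The zastava variety $Z^\alpha$ is the closure of $\dZ^\alpha$ in the affine
space of coefficients of the polynomials $f(\psi(z))/\ell_i$, $f\in V_i$. For
standard $\kappa$ the field $P_\kappa$ is tangent to $H\times\dZ^\alpha$, and
the brackets of the coefficients of the $f(\psi(z))$ are quadratic in these
coefficients. So $\fB$ extends to $Z^\alpha$. This recovers the extension
statement of~\cite[Corollary~3.22]{fkr}.
\end{Rem}

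\section{Richardson varieties in the affine flag variety}\label{S:flags}

\subsection{Two Schubert cells}
Let $\Iw\subset G[[z]]$ and $\Iw_-\subset G[[z^{-1}]]$ be defined by
$g(0)\in B$ and $g(\infty)\in B_-$ respectively. The thin and thick affine flag
varieties are
\[
\Fl=G((z))/\Iw=G[z^{\pm1}]/(G[z]\cap\Iw)\ \subset\
\bFl=G((z^{-1}))/(G[z]\cap\Iw).
\]
For dominant $\lambda$ put $x_\lambda=z^\lambda\dot w_0$. This is the longest
element of $Wz^\lambda W$, written $w_0\times\lambda$ in~\cite{fkr}. For
dominant $\lambda,\mu$ with $\lambda-\mu=\alpha$, the open Richardson variety is
\[
\Fl^\lambda_\mu=\Iw\cdot x_\lambda\cap\Iw_-\cdot x_\mu.
\]

For a subgroup $N\subset G$, let $N_1\subset N[[z^{-1}]]$ be the kernel of
evaluation at $\infty$. Through Proposition~\ref{P:iso}, loops have
coefficients in an arbitrary commutative $\BC$-algebra $A$, so that our
bijections are isomorphisms of schemes. We use twice the following fact, which
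holds by induction along the lower central series of $U_-$.
\begin{itemize}
\item[$(*)$] Let $S=S'\oplus S''$ be a commutative $\BC$-algebra, with the
subspaces $S'$ and $S''$ closed under multiplication. Then every element of
$U_-(S)$ is uniquely a product $n'n''$ with $\log n'\in\fu_-\otimes S'$ and
$\log n''\in\fu_-\otimes S''$.
\end{itemize}

\begin{Lem}\label{L:cells}
\textup{(a)} The map $g\mapsto g\dot w_0$ identifies $B_1z^\mu U_{-,1}$ with
the cell $\Iw_-\cdot x_\mu\subset\bFl$. If $g$ corresponds to $\gamma x_\mu$,
where $\gamma\in\Iw_-$, then $g(z)B_-=\gamma(z)B_-$.

\textup{(b)} For $g\in G((z))$, the point $g\dot w_0\in\Fl$ lies in
$\Iw\cdot x_\lambda$ if and only if $g\in B[[z]]z^\lambda U_-[[z]]$.
\end{Lem}

\begin{proof}
(a) Since $\mu$ is dominant, $B_1z^\mu U_{-,1}$ lies in both $G_1z^\mu$ and
$z^\mu G_1$. By the first inclusion the map lands in the cell. By the second it
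is injective, as $G_1\cap G[z]=1$. The Gauss decomposition gives
$\Iw_-=B_1U_-[[z^{-1}]]T$. So by $(*)$,
\[
\gamma z^\mu\in B_1z^\mu U_-((z^{-1}))T=B_1z^\mu U_{-,1}\cdot U_-[z]T.
\]
The group $U_-[z]T$ fixes both $\dot w_0\in\bFl$ and $B_-\in\CB$. This proves
surjectivity and the last claim.

(b) The condition is $g\in\Iw\,z^\lambda J$, where
$J=\dot w_0\Iw\,\dot w_0^{-1}$. By the Gauss decomposition, both $\Iw$ and $J$
lie in $B[[z]]U_-[[z]]$. Since $\lambda$ is dominant,
$z^{-\lambda}U_-[[z]]z^\lambda\subset U_-[[z]]\subset J$ and
$z^\lambda B[[z]]z^{-\lambda}\subset B[[z]]\subset\Iw$. Therefore
$\Iw\,z^\lambda J=B[[z]]z^\lambda J=B[[z]]z^\lambda U_-[[z]]$.
\end{proof}

\subsection{The map to zastava}\label{SS:s}
By Lemma~\ref{L:cells}(a), the formula
\[
\sfs(\gamma x_\mu)=\gamma(z)B_-,\qquad\gamma\in\Iw_-,
\]
defines a map from the thick cell to the formal arcs in $\CB$ at $z=\infty$.

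On $\Fl^\lambda_\mu$ this is the map $s^\lambda_\mu\circ\pr$ of~\cite{fkr}.
Here $\pr$ is the projection to the slice
$\CW^\lambda_\mu=G[[z]]z^\lambda\cap G_1z^\mu$ in the affine Grassmannian. The
map $s^\lambda_\mu$ of~\cite{bf} is defined as follows: given a $G$-bundle
trivialized near $\infty$, take the refinement of its Harder--Narasimhan flag
which is constant in the Levi factor and has fiber $B_-$ at $\infty$, and read
it in the trivialization. For $z^\mu$ this is the constant flag $B_-$, and
$\gamma$ only changes the trivialization.

The proof of Lemma~\ref{L:cells}(a) also shows that $\pr$ maps
$\Iw_-\cdot x_\mu$ isomorphically onto $G_1z^\mu$. As $\Iw\cdot x_\lambda$ is
the open cell of $\pr^{-1}(G[[z]]z^\lambda)$, the map
$\pr\colon\Fl^\lambda_\mu\to\CW^\lambda_\mu$ is an open embedding.

\begin{Prop}\label{P:iso}
The map $\sfs$ is an isomorphism from $\Fl^\lambda_\mu$ onto $\dZ^\alpha$.
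\end{Prop}

\begin{proof}
By Lemma~\ref{L:cells}, an $A$-point of $\Fl^\lambda_\mu$ is the same as a loop
$g\in G(A[z^{\pm1}])$ with
\begin{equation}\label{E:gauss}
g\in B_1z^\mu U_{-,1}\ \text{ at }\infty,\qquad
g\in B[[z]]z^\lambda U_-[[z]]\ \text{ at }0.
\end{equation}
Put $\psi=gz^{-\lambda}U_-$. Then $\psi\in B[[z]]$ at $0$, and
$\psi z^\alpha=gz^{-\mu}U_-\in B_1$ at $\infty$. So $\psi$ is a point of
$\dZ^\alpha\subset M$, and $\varphi=gB_-$ is the value of $\sfs$. We must show
that every $\psi\in\dZ^\alpha(A)$ comes from exactly one $g$.

The polynomial $Q=\prod_iq_i(\psi(z))$ is monic with invertible constant term.
Hence $S=A[z^{\pm1},Q^{-1}]$ embeds into both $A((z))$ and $A((z^{-1}))$. Since
$z$ is invertible modulo $Q^m$, division with remainder gives the partial
fraction decomposition
\[
S=S'\oplus A[z^{\pm1}],\qquad
S'=\{P/Q^m:P\in A[z],\ \deg P<\deg Q^m\}.
\]
Here $S'$ consists exactly of the elements that are regular at $0$ and vanish
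at $\infty$.

Over $S$ the map $\psi$ lands in the open orbit, so $\psi=bU_-$ with
$b\in B(S)$. We have $b\in B[[z]]$ at $0$, and $bz^\lambda\in B_1z^\mu$ at
$\infty$. A $U_-$-torsor on an affine scheme is trivial, so $\psi z^\lambda$
lifts to $G(A[z^{\pm1}])$, and its lifts form a single coset of
$U_-(A[z^{\pm1}])$. Each lift has the form $g=bz^\lambda n$ with $n\in U_-(S)$.
By uniqueness of the Gauss decomposition, it satisfies~\eqref{E:gauss} if and
only if $\log n\in\fu_-\otimes S'$. By $(*)$, exactly one lift does.
\end{proof}

\subsection{The standard Poisson structure}\label{SS:st}
The standard Poisson--Lie bracket on $G((z^{-1}))$, see~\cite{es}, is
\begin{equation}\label{E:skl}
\{f_1(g(z)),f_2(g(u))\}=
\bigl((\sr^L-\sr^R)(z,u)(f_1\otimes f_2)\bigr)(g(z),g(u)).
\end{equation}
Here $f_1,f_2$ are functions on $G$, and $\sr^L,\sr^R$ act by infinitesimal
left and right translations respectively. The standard Poisson structure on
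$\bFl$ is the quotient one.

We need two well-known properties. Both are visible from the expansion
\[
\sr(z,u)=\tfrac12\Omega_\ft+\sum_{\beta>0}e_{-\beta}\otimes e_\beta
+\sum_{m>0}z^{-m}u^m\,\Omega,
\]
in which first legs lie in $\Lie\Iw_-$, second legs lie in $\Lie\Iw$, and the
two legs of each term have opposite affine weights.

First, for any $x$ in the affine Weyl group, each term has a leg in
$\Ad_x\Lie\Iw$. So the orbit map $g\mapsto gx\in\bFl$ kills $\sr^R$ and
takes~\eqref{E:skl} to the image of $\sr$ under the action on $\bFl$. This
bivector does not depend on $x$, so it is the standard one. Since $\Iw_-$ is a
Poisson subgroup, the map $\Iw_-\to\Iw_-\cdot x_\mu$ is Poisson.

Second, this bivector is skew, its first legs are tangent to the
$\Iw_-$-orbits, and its second legs are tangent to the $\Iw$-orbits. So
$\Fl^\lambda_\mu$ is a Poisson subvariety.

\begin{Thm}[Finkelberg--Kuznetsov--Rybnikov]\label{T:main}
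The bivector field $d_2$ on $\oY^\alpha$ descends to a symplectic structure on
$\dZ^\alpha$, with brackets~\eqref{E:wy}. For all dominant $\lambda,\mu$ with
$\lambda-\mu=\alpha$, the Richardson variety $\Fl^\lambda_\mu$ is a symplectic
leaf of the affine flag variety, and
$s^\lambda_\mu\circ\pr\colon\Fl^\lambda_\mu\to\dZ^\alpha$ is a
symplectomorphism.
\end{Thm}

\begin{proof}
By Proposition~\ref{P:d2}, $d_2$ descends to $\fB$. By
Proposition~\ref{P:iso}, $\sfs=s^\lambda_\mu\circ\pr$ is an isomorphism. We
check that it matches the two bivectors.

Let $f_1,f_2$ be regular functions on the big cell of $\CB$, viewed as right
$B_-$-invariant functions on $UB_-\subset G$. The elements $\gamma\in\Iw_-$ are
arcs in $UB_-$, so~\eqref{E:skl} applies to $f_1(\gamma(z))$ and
$f_2(\gamma(u))$. Each term of~\eqref{E:r} has a leg in $\fb_-$, so $\sr^R$
kills $f_1\otimes f_2$. What remains is~\eqref{E:key} for
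$\varphi=\gamma B_-=\sfs(\gamma x_\mu)$. By Section~\ref{SS:st} this identity
descends to the thick cell and restricts to $\Fl^\lambda_\mu$.

By Lemma~\ref{L:red} the same identity holds for $\fB$. It determines the
bivector: the differentials of the Taylor coefficients of the $f(\varphi(z))$
at $\infty$ span $T^*_\varphi\dZ^\alpha$, because a section of $\varphi^*T\CB$
with zero Taylor series is zero. So $\sfs$ takes the standard structure to
$\fB$.

Every $\alpha$ is a difference of dominant coweights, so $\fB$ always satisfies
the Jacobi identity. It is nondegenerate by Lemma~\ref{L:nondeg}, and it has
brackets~\eqref{E:wy} by Proposition~\ref{P:coord}. Finally, $\Fl^\lambda_\mu$
is a connected symplectic Poisson subvariety, and Hamiltonian flows preserve
both of the cells that cut it out. So it is a leaf.
\end{proof}

\end{document}
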